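\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Cyc}{\mathcal{O}}
\newcommand{\pair}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\haf}{haf}

\title{Long cup products on few simplices via addition chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

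\begin{document}

\begin{abstract}
We prove that the fundamental class of $\CP^m$ is represented by an integral
cycle involving at most $(16\log_2 4m)^{2m}$ distinct simplices. Hence a nonzero
rational cup product of length $m$ does not force a complex to have
$m^{\Omega(m)}$ simplices. For balanced complexes we also prove an exponential
lower bound. As an application, the matching polynomial given by the hafnian on
$n$ vertices is a linear combination of at most $(16\log_2 2n)^n$ Pfaffians of
transitive tournaments.
\end{abstract}
\maketitle

\section{Introduction}

How many simplices does it take to build a space with a long nonzero cup product?
With coefficients in $\ZZ/2$, exponentially many suffice: the boundary of the
cross-polytope modulo the antipodal map is $\mathbb{RP}^n$, glued from $2^n$
simplices. This example comes from a finite group, so rational cohomology does not
see it. The basic rational example is $\CP^m$. It is the $m$-th symmetric power of
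the two-sphere, and the resulting cell structure has $m^{m+o(m)}$ simplices. All
earlier constructions known to us of a class $c\in H^2(X;\QQ)$ with $c^m\neq0$ use
$m^{\Omega(m)}$ simplices. We show that this factorial growth is not necessary.

Throughout, $n=2m\geq 2$ and logarithms are to base two. An $n$-dimensional
$\Delta$-complex is \emph{balanced} if its vertices are coloured by $0,\dots,n$
so that the colours increase along every simplex. Every closed simplex of such a
complex is embedded, but different simplices may have the same vertices. The
$n$-simplices are called \emph{facets}.

\subsection{Results}

\begin{theorem}\label{thm:main}
For every $n=2m$ there is a finite balanced complex $X$ of dimension $n$ with at
most
\[
    (16\log 2n)^n
\]
facets, a class $c\in H^2(X;\ZZ)$ and a class $\psi\in H_n(X;\ZZ)$ such that
$\pair{c^m}{\psi}=1$. In particular, $c^m\neq 0$ with coefficients in any field.
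\end{theorem}

Every simplex of our $X$ lies in a facet, so the total number of simplices is
larger by a factor of at most $2^{n+1}$. The theorem is proved in
Section~\ref{sec:construction}, together with the following consequence.

\begin{corollary}\label{cor:CP}
The fundamental class of $\CP^m$ is an integral linear combination of at most
$(16\log 4m)^{2m}$ singular simplices.
\end{corollary}

In Section~\ref{sec:pfaffians} we bound the number of facets from below.

\begin{theorem}\label{thm:lower}
Let $X$ be a finite balanced complex of dimension $n=2m$, let $\kk$ be a field and
let $c\in H^2(X;\kk)$ satisfy $c^m\neq 0$. Then $X$ has at least $2^n/(n+2)$
facets.
\end{theorem}

Thus, in characteristic zero, the logarithm of the least possible number of facets
is at least of order $n$ and at most of order $n\log\log n$. We do not close this
gap: we do not know whether exponentially many facets suffice. Our complexes are
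not manifolds, and we make no claim about triangulations of $\CP^m$ itself.

The cycle $\psi$ also yields an identity for perfect matchings. Let
$x=(x_{ab})_{1\leq a,b\leq n}$ be a symmetric matrix of variables. Its
\emph{hafnian} is $\haf(x)=\sum_M\prod_{\{a,b\}\in M}x_{ab}$, where $M$ runs over
the perfect matchings of $\{1,\dots,n\}$. For a linear order $O$ on
$\{1,\dots,n\}$, let $x^O$ be the skew-symmetric matrix whose $(a,b)$ entry is
$x_{ab}$ whenever $a$ precedes $b$ in $O$.

\begin{theorem}\label{thm:pfaffian}
There are integers $\psi(O)$, at most $(16\log 2n)^n$ of them nonzero, such that
\begin{equation}\label{eq:haf}
    \sum_O\psi(O)\,\Pf\left(x^O\right)=(-2)^m\haf(x).
\end{equation}
\end{theorem}

The \emph{Pfaffian number} of a graph is the least number of its orientations
whose Pfaffians span the generating polynomial of its perfect matchings. Setting
the variables of non-edges to zero, we see that every graph on $n$ vertices has
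Pfaffian number at most $(16\log 2n)^n$, and that acyclic orientations suffice.

\subsection{Methods}

\subsubsection{Cyclic groups}
The space $\CP^\infty$ classifies the circle group $\RR/\ZZ$. Modulo $N$, the
powers of its generator can be detected on the subgroup of order $N$. An addition
chain from $1$ to $N$ gives a two-dimensional cycle modulo $N$ in the bar complex
of this subgroup, with $O(\log N)$ triangles. The group is abelian, so this cycle
has divided powers. The $m$-th one is an $n$-cycle modulo $N$, and its simplices
are walks on the circle with steps taken from the addition chain.

\begin{example}\label{ex:dyadic}
For $N=2^L$ the two-dimensional chain is
\[
    f=\left[\tfrac12\middle|\tfrac12\right]
     +2\left[\tfrac14\middle|\tfrac14\right]+\dots
     +2^{L-1}\left[\tfrac1N\middle|\tfrac1N\right].
\]
Its normalized boundary telescopes to $N\left[\frac1N\right]$. The $m$-th divided
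power is a combination of walks with $n$ steps, each of length $2^{-j}$ for some
$1\leq j\leq L$. For $L=1$ there is a single walk, which gives the usual cycle of
$\mathbb{RP}^n$ modulo two.
\end{example}

\subsubsection{Cyclic orders}
The number of walks grows with $N$. However, the class $c$ depends only on the
cyclic order of the visited points. If we first shift the points by independent
random amounts, then steps shorter than about $n^{-2}$ rarely change this order.
Only $O(\log n)$ members of the addition chain are longer. So the number of cyclic
orders that occur has a bound which is \emph{independent of $N$}. A sufficiently
divisible $N$ then yields a cycle over $\ZZ$.

\subsection{Previous work}

Exponential lower bounds for the number of facets in the presence of a free
involution go back to B\'ar\'any and Lov\'asz~\cite{BL}. Avvakumov and
Karasev~\cite{AK} prove exponential lower bounds for complexes with a long cup
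product. They also bound the size of a periodic triangulation of $\RR^n$ from below
by the tensor rank of the determinant. The idea of reading a tensor decomposition
off a cycle is present there, and Lemma~\ref{lem:sign} is a version of it for
classes of degree two. Counting the simplices of a fundamental cycle without regard
to their coefficients, as in Corollary~\ref{cor:CP}, is the weightless simplicial
volume of L\"oh~\cite{Loeh}.

Cyclic orders are a standard combinatorial model for circle bundles and for the
powers of their Chern class, see Kontsevich~\cite{Kon} and Mn\"ev and
Sharygin~\cite{MS}. The shuffle product on the bar complex is due to Eilenberg and
Mac Lane~\cite{EM}, and its divided powers to Cartan~\cite{Car}. That a lens space
with fundamental group of order $N$ can have only $O(\log N)$ simplices is familiar
in dimension three, see~\cite{Mat}. Our contribution is the bound that does not
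depend on $N$, which allows the passage to characteristic zero.

Theorem~\ref{thm:pfaffian} belongs to the line of questions opened by
P\'olya~\cite{Pol}. One Pfaffian suffices for a planar graph by
Kasteleyn~\cite{Kas}, and $4^g$ suffice for a graph of genus $g$ by Galluccio and
Loebl~\cite{GL} and Tesler~\cite{Tes}; see also Norine~\cite{Nor}. For the complete
graph this gives $2^{\Theta(n^2)}$, which is weaker than the trivial bound by the
number $n^{n/2+o(n)}$ of perfect matchings.

\section{Preliminaries}

\subsection{Balanced complexes}
A balanced complex $X$ is the same as a collection of sets $X_I$, indexed by the
nonempty subsets $I\subseteq\{0,\dots,n\}$, with compatible restriction maps
$X_I\to X_J$ for $J\subseteq I$. The elements of $X_I$ are the simplices with
colour set $I$. For a facet $\Delta$, let $d_i\Delta$ be the face that omits the
colour $i$.

Faces that omit different colours are different. Hence an $n$-chain
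$\psi=\sum\psi(\Delta)\Delta$ is a cycle if and only if $d_i\psi=0$ for each $i$
separately. In that case
\begin{equation}\label{eq:marginal}
    \sum_\Delta\psi(\Delta)F(\Delta)=0
    \quad\text{whenever $F(\Delta)$ depends only on $d_i\Delta$, for a fixed $i$.}
\end{equation}
For a two-cochain $c$ and colours $i<j<k$, we write $c_\Delta(i,j,k)$ for the value
of $c$ on the face of $\Delta$ with these colours. The $m$-th cup power of $c$ is
\[
    c^m(\Delta)=\prod_{j=1}^m c_\Delta(2j-2,\,2j-1,\,2j).
\]

\subsection{The complex of cyclic orders}
For $x\in\RR/\ZZ$ let $\{x\}\in[0,1)$ be its representative. The \emph{carry} of
three points of the circle is
\[
    \kappa(v_0,v_1,v_2)=\{v_1-v_0\}+\{v_2-v_1\}-\{v_2-v_0\}\in\{0,1\}.
\]
It is invariant under rotations. It satisfies the cocycle identity, because it is
the coboundary of a real cochain. For distinct points it equals $0$ if they lie in
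positive cyclic order and $1$ otherwise.

Let $\Cyc$ be the balanced complex in which $\Cyc_I$ is the set of cyclic orders on
$I$. It is finite, with $n!$ facets. Let $e$ be the two-cochain on $\Cyc$ which
takes the value $0$ on the cyclic order $(i,j,k)$ and the value $1$ on $(i,k,j)$,
for $i<j<k$. It is the carry of any points that realize the order, so it is an
integral cocycle.

\subsection{The bar complex}\label{ssec:bar}
Let $G\subset\RR/\ZZ$ be a subgroup. Let $C_k$ be the free abelian group on the
tuples $(v_0,\dots,v_k)\in G^{k+1}$, taken up to a common translation. The map
$d_i$ deletes $v_i$, and $\partial=\sum(-1)^id_i$. As usual,
\[
    [x_1|\dots|x_k]=(0,\;x_1,\;x_1+x_2,\;\dots,\;x_1+\dots+x_k),
\]
and we call $x_1,\dots,x_k$ the \emph{steps} of this simplex. Simplices with a zero
step span a subcomplex $D\subset C$. The quotient $\bar C=C/D$ is a complex of free
abelian groups.

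The carry $\kappa[x|y]=\{x\}+\{y\}-\{x+y\}$ is symmetric in $x,y$ and vanishes when
one of them is zero. Therefore
\[
    \kappa^m[x_1|\dots|x_n]=\prod_{j=1}^m\kappa[x_{2j-1}|x_{2j}]
\]
is well defined on $\bar C_n$.

We need two classical facts. First, the shuffle product makes $\bar C$ an
associative, graded commutative differential graded ring~\cite{EM}. The product of
two simplices is the sum of all interleavings of their steps, each taken with the
sign of the permutation.

Second, by the normalization theorem~\cite[\S8.3]{Wei}, the complex $C$ is the
direct sum of $D$ and the subcomplex with terms $\bigcap_{i<k}\ker d_i\subset C_k$.
The projection onto the latter is the chain map
\begin{equation}\label{eq:P}
    P(v_0,\dots,v_k)=\sum_{\varepsilon\in\{0,1\}^k}
    (-1)^{\varepsilon_0+\dots+\varepsilon_{k-1}}
    (v_{0+\varepsilon_0},\,v_{1+\varepsilon_1},\,\dots,\,
     v_{k-1+\varepsilon_{k-1}},\,v_k).
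\end{equation}
Indeed, the right-hand side is killed by $d_i$ for $i<k$, and every term with
$\varepsilon\neq0$ has two equal consecutive entries, so it lies in $D$.

\subsection{Divided powers}
The divided powers of~\cite{Car} are needed only in degree two, where the argument
is short.

\begin{lemma}\label{lem:divided}
Let $f=\sum_{t\in T}\lambda_t[x_t|y_t]\in\bar C_2$. Then $f^m=m!\,\gamma_m$ for a
unique $\gamma_m\in\bar C_{2m}$. All steps occurring in $\gamma_m$ are among the
$x_t$ and $y_t$, and
\[
    \partial\gamma_m=(\partial f)\,\gamma_{m-1},\qquad
    \pair{\kappa^m}{\gamma_m}=\pair{\kappa}{f}^m,
\]
where $\gamma_0=1$.
\end{lemma}

\begin{proof}
Let $W$ be the set of orderings of the symbols $X_1,Y_1,\dots,X_m,Y_m$ in which
$X_i$ precedes $Y_i$ for every $i$. For $w\in W$ and $t\in T^m$, let $[w(t)]$ be
the simplex whose steps are obtained by substituting $x_{t_i}$ for $X_i$ and
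$y_{t_i}$ for $Y_i$. Then
\[
    f^m=\sum_{t\in T^m}\sum_{w\in W}\sgn(w)\,
    \lambda_{t_1}\cdots\lambda_{t_m}\,[w(t)].
\]
The symmetric group $S_m$ acts freely on the pairs $(t,w)$ by renumbering the
indices. It permutes the symbols in blocks of two, so it preserves $\sgn(w)$ and
hence the whole summand. This gives the divisibility by $m!$ and the claim about
steps. The formula for $\partial\gamma_m$ follows from
$\partial(f^m)=m(\partial f)f^{m-1}$, since $\bar C$ has no torsion.

It remains to evaluate $\kappa^m$ on $f^m$. Suppose that for some $j$ the symbols
of $w$ at the places $2j-1$ and $2j$ have different indices. Swap them, for the
least such $j$. The result lies in $W$ and has the opposite sign. The value of
$\kappa^m$ does not change, because $\kappa$ is symmetric. The swap is an
involution, so all such $w$ cancel. There remain the $m!$ concatenations of the
blocks $X_iY_i$. Each has sign $+1$ and contributes $\pair{\kappa}{f}^m$.
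\end{proof}

\section{Construction of the cycle}\label{sec:construction}

We fix an integer $N\geq2$, to be chosen in~\S\ref{ssec:integers}. Let $g=1/N$ and
let $G\subset\RR/\ZZ$ be the subgroup generated by $g$.

\subsection{A cycle modulo $N$}
Call a step $x\in G$ \emph{long} if $\{x\}>1/(2n^2)$ and \emph{short} otherwise.

\begin{lemma}\label{lem:chain}
There is a chain $f\in\bar C_2$ with $\partial f=N[g]$ and $\pair{\kappa}{f}=1$, in
which at most $4\log n+3$ different long steps occur.
\end{lemma}

\begin{proof}
Start from $N$, halve even numbers and subtract one from odd numbers, until $1$ is
reached. Read backwards, this is a sequence $1=a_0<a_1<\dots<a_r=N$. Two
subtractions are never consecutive, so $a_{k+2}\geq 2a_k$. Put $f_0=0$ and
\[
    f_{k+1}=
    \begin{cases}
        2f_k+[a_kg\,|\,a_kg] & \text{if } a_{k+1}=2a_k,\\
        f_k+[a_kg\,|\,g]     & \text{otherwise.}
    \end{cases}
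\]
Since $\partial[x|y]=[x]+[y]-[x+y]$, induction gives
$\partial f_k=a_k[g]-[a_kg]$. Take $f=f_r$. We have $[Ng]=0$ in $\bar C_1$, so
$\partial f=N[g]$. The triangle added last has carry $1$ and coefficient $1$. The
earlier ones have carry $0$, because $a_k<N$ for $k<r$. Hence $\pair{\kappa}{f}=1$.

The steps of $f$ are the elements $a_{r-i}\,g$ with $1\leq i\leq r$, and
$a_{r-i}/N\leq 2^{-\lfloor i/2\rfloor}$. If such a step is long, then
$\lfloor i/2\rfloor<\log(2n^2)$, so $i<4\log n+3$.
\end{proof}

Let $Y$ be the balanced complex with $Y_I=G^I/G$, where $G$ acts by common
translation. Its group of $n$-chains is $C_n$, and $\kappa$ is an integral
two-cocycle on $Y$. Let $\gamma_m$ be the divided power of the chain from
Lemma~\ref{lem:chain}. We regard it as an element of $C_n$, written as a combination
of simplices without zero steps, and we put
\[
    \varphi=P\gamma_m\in C_n.
\]

\begin{lemma}\label{lem:modN}
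The chain $\varphi$ is a cycle of $Y$ modulo $N$, and $\pair{\kappa^m}{\varphi}=1$.
\end{lemma}

\begin{proof}
For $i<n$ we have $d_i\varphi=0$ by~\S\ref{ssec:bar}. By Lemmas~\ref{lem:divided}
and~\ref{lem:chain}, $\partial\gamma_m\in NC_{n-1}+D_{n-1}$. The chain map $P$
kills $D$, so
\[
    (-1)^nd_n\varphi=\partial P\gamma_m=P\partial\gamma_m\in NC_{n-1}.
\]
Finally $\varphi-\gamma_m\in D_n$, so
$\pair{\kappa^m}{\varphi}=\pair{\kappa^m}{\gamma_m}=\pair{\kappa}{f}^m=1$.
\end{proof}

\subsection{Passing to cyclic orders}
Call $\theta=(\theta_0,\dots,\theta_n)\in[0,1)^{n+1}$ \emph{generic} if
$\theta_i-\theta_j\notin\frac1N\ZZ$ for all $i\neq j$. For generic $\theta$ and
$(v_i)_{i\in I}\in Y_I$, the points $v_i+\theta_i$ of the circle are distinct.
Recording their cyclic order defines a map of balanced complexes
\[
    \Theta\colon Y\to\Cyc.
\]

\begin{lemma}\label{lem:push}
For generic $\theta$, the chain $\Theta_*\varphi$ is a cycle of $\Cyc$ modulo $N$,
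and $\pair{e^m}{\Theta_*\varphi}\equiv 1\pmod N$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:modN}. For the second, define a
one-cochain $\beta$ on $Y$ whose value on an edge $(v_i,v_j)$ with colours $i<j$ is
\[
    \{v_j+\theta_j-v_i-\theta_i\}-\{v_j-v_i\}-(\theta_j-\theta_i).
\]
This is an integer. The last term has zero coboundary, so
$\delta\beta=\Theta^*e-\kappa$. Thus $\Theta^*e$ and $\kappa$ define the same class
in $H^2(Y;\ZZ)$, and their $m$-th powers agree modulo $N$ on the cycle $\varphi$.
\end{proof}

The next bound is the main point of the construction.

\begin{proposition}\label{prop:count}
For every $N\geq2$ there is a generic $\theta$ such that $\Theta_*\varphi$ is
supported on at most $(16\log 2n)^n$ facets.
\end{proposition}

\begin{proof}
By~\eqref{eq:P}, every facet in the support of $\varphi$ has the form
\[
    (v_{i+\varepsilon_i})_{0\leq i\leq n},\qquad v_k=x_1+\dots+x_k,
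\]
where $x_1,\dots,x_n$ are steps of $f$, $\varepsilon\in\{0,1\}^{n+1}$ and
$\varepsilon_n=0$. The \emph{pattern} of such an expression consists of
$\varepsilon$ and of the sequence $(x_1,\dots,x_n)$ with every short step replaced
by $0$. By Lemma~\ref{lem:chain} there are at most
\begin{equation}\label{eq:patterns}
    2^n(4\log n+4)^n=(8\log 2n)^n
\end{equation}
patterns. Choose $\theta$ uniformly at random; it is generic with probability one.
We claim that the facets with a given pattern produce, in expectation, at most
$2^n$ cyclic orders.

Fix a pattern. Let $u_k$ be the sum of the long steps among $x_1,\dots,x_k$, and
put $y_i=\theta_i+u_{i+\varepsilon_i}$. The points $y_0,\dots,y_n$ depend only on
the pattern and on $\theta$. They are independent and uniformly distributed on the
circle. The short steps add up to at most $1/(2n)$. So for every facet with this
pattern, the point $v_{i+\varepsilon_i}+\theta_i$ lies in the arc
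\[
    A_i=\left[y_i,\;y_i+\tfrac1{2n}\right].
\]
Let $b_i$ be the number of indices $j<i$ such that $A_j$ meets $A_i$.

The arcs have total length $(n+1)/(2n)<1$, so we can cut the circle at a point
outside all of them. Each facet with our pattern then gives a linear order of
$0,\dots,n$, which determines its cyclic order. This linear order is in turn
determined by the numbers
\[
    \rho_i=\#\{j<i : j\text{ precedes }i\},\qquad 1\leq i\leq n.
\]
If $A_j$ and $A_i$ are disjoint, then the relative position of $j$ and $i$ does not
depend on the facet. Hence $\rho_i$ takes at most $1+b_i$ values, and the pattern
produces at most $\prod_{i=1}^n(1+b_i)$ cyclic orders.

Given $y_0,\dots,y_{i-1}$, the arc $A_i$ meets each earlier arc with probability
$1/n$. So the conditional expectation of $1+b_i$ is $1+i/n\leq2$, while
$b_1,\dots,b_{i-1}$ are already determined. Applying this for $i=n,n-1,\dots,1$, we
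find that the expectation of $\prod(1+b_i)$ is at most $2^n$. This proves the
claim.

Summing over the patterns and using~\eqref{eq:patterns}, we see that the expected
size of the support of $\Theta_*\varphi$ is at most $(16\log 2n)^n$. Some generic
$\theta$ does at least as well as the expectation.
\end{proof}

\subsection{Passing to the integers}\label{ssec:integers}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a set $\Omega$ of facets of $\Cyc$, consider the homomorphism
\[
    \Phi_\Omega\colon\ZZ^\Omega\to C_{n-1}(\Cyc;\ZZ)\oplus\ZZ,\qquad
    \psi\mapsto\left(\partial\psi,\ \pair{e^m}{\psi}\right).
\]
Call $\Omega$ \emph{bad} if $(0,1)$ is not in the image. In that case $(0,1)$ is
nonzero in the finitely generated abelian group
$Q_\Omega=\operatorname{coker}\Phi_\Omega$. Such a group has no nonzero element
divisible by all positive integers. So there is an integer $N_\Omega\geq1$ such
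that $(0,1)$ is nonzero in $Q_\Omega/N_\Omega Q_\Omega$.

There are finitely many sets $\Omega$. Choose $N\geq2$ divisible by $N_\Omega$ for
every bad $\Omega$. For this $N$, take $\theta$ from Proposition~\ref{prop:count}
and let $\Omega$ be the support of $\Theta_*\varphi$. By Lemma~\ref{lem:push},
$(0,1)$ is zero in $Q_\Omega/NQ_\Omega$, so $\Omega$ is not bad. Thus there is an
integral cycle $\psi$ supported on $\Omega$ with
\begin{equation}\label{eq:psi}
    \pair{e^m}{\psi}=1,\qquad |\Omega|\leq(16\log 2n)^n.
\end{equation}
Let $X\subseteq\Cyc$ consist of the facets in $\Omega$ and their faces, and let $c$
be the class of $e|_X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CP}]
The class $c$ is the pullback of the generator $h\in H^2(\CP^\infty;\ZZ)$ under a
map $X\to\CP^\infty$. By cellular approximation we may assume that the image lies
in the $2m$-skeleton $\CP^m$. The image of $\psi$ is a singular cycle of $\CP^m$ on
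which $h^m$ takes the value $1$, so it represents the fundamental class. It
involves at most $|\Omega|$ simplices.
\end{proof}

\section{Pfaffians and the lower bound}\label{sec:pfaffians}

\subsection{Permuting the colours}
Let $X$ be a balanced complex of dimension $n$. Let $\psi$ be an $n$-cycle and $c$
a two-cocycle, with coefficients in a commutative ring. For each facet $\Delta$,
extend $c_\Delta$ to an alternating function on all triples of colours. The cocycle
condition says that for all colours $p,r,a,b$ we have
\begin{equation}\label{eq:cocycle}
    c_\Delta(r,a,b)=c_\Delta(p,a,b)+c_\Delta(p,r,a)-c_\Delta(p,r,b).
\end{equation}

\begin{lemma}\label{lem:sign}
For every permutation $\pi=(\pi_0,\dots,\pi_n)$ of the colours,
\[
    \sum_\Delta\psi(\Delta)\prod_{j=1}^m c_\Delta(\pi_0,\pi_{2j-1},\pi_{2j})
    =\sgn(\pi)\pair{c^m}{\psi}.
\]
\end{lemma}

\begin{proof}
Denote the left-hand side by $V(\pi)$. We first show that for any choice of
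$r_j\in\{\pi_0,\dots,\pi_{2j-2}\}$,
\begin{equation}\label{eq:tree}
    \sum_\Delta\psi(\Delta)\prod_{j=1}^m c_\Delta(r_j,\pi_{2j-1},\pi_{2j})=V(\pi).
\end{equation}
Expand every factor by~\eqref{eq:cocycle} with $p=\pi_0$. Taking the first summand
everywhere gives $V(\pi)$. In any other term, let $j$ be the last factor in which a
different summand is taken. That summand omits one of the colours $\pi_{2j-1}$,
$\pi_{2j}$. Neither the earlier nor the later factors involve this colour, so the
term vanishes by~\eqref{eq:marginal}. This proves~\eqref{eq:tree}.

Taking $\pi=\mathrm{id}$ and $r_j=2j-2$ gives $V(\mathrm{id})=\pair{c^m}{\psi}$.
Taking $r_1=\pi_0$ and $r_j=\pi_1$ for $j\geq2$ shows that $V$ changes sign when
$\pi_0$ and $\pi_1$ are exchanged. By its definition, $V$ also changes sign when
$\pi_{2j-1}$ and $\pi_{2j}$ are exchanged, and it is unchanged when the $m$ pairs
are permuted. Each of these operations multiplies $V$ by its own sign, and together
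they generate all permutations of the $n+1$ places.
\end{proof}

\subsection{The lower bound}
We apply the usual flattening argument to the identity of Lemma~\ref{lem:sign}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose a cocycle representing $c$ and a cycle $\psi$ over $\kk$ with
$\pair{c^m}{\psi}\neq0$. For a set $S=\{s_1<\dots<s_{2k}\}\subseteq\{1,\dots,n\}$
put
\[
    p_S(\Delta)=\prod_{j=1}^k c_\Delta(0,s_{2j-1},s_{2j}).
\]
Fix $k$ and consider the matrix with entries
$\sum_\Delta\psi(\Delta)\,p_S(\Delta)\,p_{S'}(\Delta)$, where $|S|=2k$ and
$|S'|=n-2k$. Its rank is at most the number of facets. If $S'$ is not the
complement of $S$, then some colour is omitted and the entry is zero
by~\eqref{eq:marginal}. If $S'$ is the complement of $S$, then the entry is nonzero
by Lemma~\ref{lem:sign}. So the rank equals $\binom{n}{2k}$. These $m+1$ binomial
coefficients add up to $2^{n-1}$, so one of them is at least $2^n/(n+2)$.
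\end{proof}

\subsection{Transitive tournaments}

\begin{proof}[Proof of Theorem~\ref{thm:pfaffian}]
Cutting at the colour $0$ identifies the facets of $\Cyc$ with the linear orders $O$
on $\{1,\dots,n\}$. Consider the cocycle $o=1-2e$. Its alternating extension is the
orientation of a triple, so $o_O(0,a,b)=1$ if $a$ precedes $b$ in $O$, and
$o_O(0,a,b)=-1$ if $b$ precedes $a$. The constant two-cochain $1$ is the coboundary
of the constant one-cochain $1$. Hence for every $n$-cycle $\psi$ of $\Cyc$,
\[
    \pair{o^m}{\psi}=(-2)^m\pair{e^m}{\psi}.
\]

Let $M=\{\{\pi_1,\pi_2\},\dots,\{\pi_{n-1},\pi_n\}\}$ be a perfect matching and put
$\pi_0=0$. The coefficient of $\prod_{\{a,b\}\in M}x_{ab}$ in $\Pf(x^O)$ is
$\sgn(\pi)\prod_j o_O(0,\pi_{2j-1},\pi_{2j})$. By Lemma~\ref{lem:sign},
\begin{equation}\label{eq:general}
    \sum_O\psi(O)\Pf\left(x^O\right)=(-2)^m\pair{e^m}{\psi}\haf(x).
\end{equation}
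For the cycle from~\eqref{eq:psi} this is~\eqref{eq:haf}.
\end{proof}

\begin{remark}
Large coefficients cannot be avoided inside $\Cyc$. Put $x_{ab}=1$
in~\eqref{eq:general}. Every Pfaffian becomes $\pm1$ and the hafnian becomes
$n!/(2^m m!)$. So every integral cycle of $\Cyc$ on which $e^m$ does not vanish
satisfies
\[
    \sum_O|\psi(O)|\geq\frac{(2m)!}{m!}.
\]
This is also visible from the local formula for $e^m$ in~\cite{MS}. In particular, a
cycle in $\Cyc$ with coefficients $\pm1$ needs $m^{m+o(m)}$ facets to detect $e^m$.
\end{remark}

\end{document}
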